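# Counting broken trajectories on a manifold with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the integral Morse complex of a generic gradient-like vector field tangent to all faces of a manifold with corners. Its differential counts broken trajectories with explicit multiplicities, found by solving piecewise-linear equations in the normal eigenvalues. This yields an equivariant Morse complex for groups generated by any number of reflections, without perturbing the Morse function. The eigenvalues are indispensable: already for two faces, the trajectory counts alone do not determine the homology.

**Contents.** 1. Introduction. 2. Corner graphs. 3. The Morse complex. 4. Gluing. Appendix: Clean intersections.

## 1. Introduction

In this article, we determine which broken trajectories must be counted, and how often, to compute the homology of a manifold with corners from a flow tangent to its faces. The problem comes from equivariant Morse theory, where reflection symmetry forces such flows on us. Our starting point is Bloom's description of the case of one face in terms of weighted paths [Bl]. Section 2 develops the combinatorics, Section 3 states the main theorem and draws its consequences, and Section 4 proves it. The Appendix answers a related question on clean intersections. The three subsections below describe the multiplicities, their geometric meaning, and the context.

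### 1.1. Timing paths

On a manifold with boundary, Bloom labels each critical point as interior, stable or unstable, and each trajectory as interior or boundary. He grades broken trajectories by a *weight* computed from these labels, instead of by length. The differential of Kronheimer and Mrowka [KM, §2.4] then becomes a sum of paths of weight 1. He also explains this differential by a cell structure in which each unstable critical point contributes two cells.

We keep one copy of Bloom's labels for each face. A critical point that is unstable for $r$ faces contributes $2^r$ cells, and the paths of weight 1 are again the only candidates for the differential. They no longer all count. To each path we attach a system of piecewise-linear equations, whose unknowns record the time spent at each break and the depth to which each face is approached. The number of unknowns exceeds the number of equations by the weight minus 1. The *multiplicity* of a path of weight 1 is the signed number of solutions (Definition 2.8).

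### 1.2. The view from the corner

Near a critical point on the $i$-th face, the distance $x_i$ to that face evolves like $e^{\lambda_i t}$. Along a nearly broken trajectory, $-\log x_i$ is therefore piecewise linear in time, up to a bounded error. With one face, the times spent at the breaks can always be adjusted so that the trajectory leaves the face where it should. With several faces, the same times must serve all the faces at once. Whether this is possible depends on the eigenvalues $\lambda_i$.

Logarithmic coordinates have long been used in this way for heteroclinic cycles [Hof], [ADP]. We also use the stabilization of invariant Morse functions [Ma], [BL] and Shilnikov's boundary value problem near a saddle [Sh]. The barrier in Definition 2.3 is a version of Skorokhod reflection.

### 1.3. Morse theory with corners and symmetry

An invariant Morse function need not admit an invariant Morse–Smale metric. Bao and Lawson obtain an equivariant complex by changing the function, and they point out that for computation and for Floer theory one wants to leave it unchanged and count broken trajectories [BL]. The closest earlier results are the following.

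- Kronheimer and Mrowka [KM] and Akaho [Ak] treat flows tangent to a boundary without corners.
- Bao, Lawson and Liu [BLL] construct the equivariant complex for one reflection. They explore several reflections and compute the example of an upright surface, but their general theorem is for a group of order 2.
- Bao and Zhu [BZ] treat arbitrary clean intersections. Their counts are zero sets of chosen perturbations of obstruction sections. See also [DY].
- Handron [Ha] treats corners using a projected gradient, for functions whose gradient is not tangent to the faces.

Theorem 3.4 gives a formula for any number of faces. It is valid over $\mathbb Z$ and requires no choices beyond orientations and an ordering of the faces. Corollary 3.5 applies it to every invariant Morse function for a finite group generated by separating reflections. If the reflections commute, we use the gradient of a generic invariant metric. Otherwise symmetry can force resonances, and we use a nearby invariant field that is smooth on each closed chamber. Theorem 3.6 shows that a formula depending only on the labels, as in [KM], [Bl] and [BLL], cannot exist for two faces.

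We do not treat arbitrary finite group actions. For these, [BLL] and [BZ] ask whether a generic invariant metric at least has clean intersections. The Appendix shows that it does for reflection groups, and that every nontrivial finite group has an action for which it does not.

## 2. Corner graphs

### 2.1. Paths

We call the elements of $\{1,\dots,m\}$ *colors*.

**Definition 2.1.** A *corner graph* is a finite set of *vertices* $p$, each with a set $N(p)$ of colors and a nonzero real *rate* $\lambda_i(p)$ for each $i\in N(p)$. Let $S(p)$ and $U(p)$ be the sets of colors with negative and positive rate. We call these colors *stable* and *unstable* at $p$.

An *edge* is a triple $\varepsilon=(p,K,q)$ with $p\ne q$ and
$$S(p)\cup U(q)\subset K\subset N(p)\cap N(q).$$
Its *support* is $K$ and its *weight* is $w(\varepsilon)=1+|U(p)\cap K|-|U(q)|$.

For $m=1$, the edges with $K=\emptyset$ and $K=\{1\}$ are Bloom's interior and boundary edges, and $w$ is his weight.

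**Definition 2.2.** A *cell* is a pair $(p,I)$ with $S(p)\subset I\subset N(p)$. For $I\subset J$, a *path* $\pi$ from the cell $(p,I)$ to the cell $(q,J)$ is a sequence of edges
$$\varepsilon_j=(p_j,K_j,p_{j+1}),\qquad 0\le j\le k,$$
with $I\subset K_j$ and with distinct vertices $p=p_0,\dots,p_{k+1}=q$. The *breaks* of $\pi$ are $p_1,\dots,p_k$. Its *weight* is
$$w(\pi)=\sum_j w(\varepsilon_j)-|U(p)\cap I|+|U(q)\cap J|.$$

Deleting the colors in $I$ from all the data leaves $w(\pi)$ unchanged. **Whenever we study a single path, we delete these colors and assume $I=\emptyset$.** In particular $S(p_0)=\emptyset$. We then put
$$X_j=N(p_j)\setminus K_j,\qquad \kappa_j=|K_j|,\qquad n_j=|N(p_j)|.$$

### 2.2. Profiles

For $t>0$, define
$$R_\lambda(t,h)=\begin{cases}h+\lambda t&\text{if }\lambda<0,\\ \text{the point of }[h-\lambda t,\,h+\lambda t]\text{ nearest to }1&\text{if }\lambda>0.\end{cases}$$
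This will describe the rescaled quantity $-\log x_i$ in backward time. Note that $h\le1$ implies $R_\lambda(t,h)\le1$.

**Definition 2.3.** A *profile* on $\pi$ consists of *times* $t_1,\dots,t_k>0$ and *heights* $h_{ij}>0$, for $0\le j\le k$ and $i\in K_j$, satisfying the following conditions. We set $h_{ij}=0$ for $i\notin K_j$.
$$g_{ij}:=R_{\lambda_i(p_j)}(t_j,h_{ij})-h_{i,j-1}=0\qquad(1\le j\le k,\ i\in N(p_j)),\tag{1}$$
$$g_{i,k+1}:=h_{ik}-1=0\qquad(i\in U(q)\setminus J),\tag{2}$$
$$h_{ik}\ge1\qquad(i\in U(q)\cap J).\tag{3}$$

**Lemma 2.4.** *The number of unknowns minus the number of equations in (1) and (2) is $w(\pi)-1$.*

*Proof.* The difference is $k+\kappa_0-\sum_{j=1}^k|X_j|-|U(q)\setminus J|$. On the other hand,
$$w(\varepsilon_j)=1-|X_j|+|U(p_j)|-|U(p_{j+1})|.$$
Sum over $j$ and use $|U(p_0)|=\kappa_0+|X_0|$. ∎

### 2.3. Paths of low weight

**Definition 2.5.** Consider pairs $(i_r,E_r)$, where $i_r$ is a color and $E_r$ is a nonempty set of vertices $p$ with $i_r\in N(p)$. Assume that sets of the same color are disjoint. These pairs define linear forms
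$$\ell_r(t)=\sum_{p\in E_r}\lambda_{i_r}(p)\,t_p .$$
The rates are *nonresonant* if any such family of forms is linearly independent whenever some positive vector $t$ has $\ell_r(t)\in\{0,\pm1\}$ for all $r$.

**Lemma 2.6.** *The nonresonant rates contain an open dense set.*

*Proof.* Fix a family and values $c_r\in\{0,\pm1\}$. Different forms involve different rates, so $(\lambda,t)\mapsto(\ell_r(t))_r$ is a submersion where $t>0$. By parametric transversality, for almost every $\lambda$ the vector $c$ is a regular value of $t\mapsto(\ell_r(t))_r$ on the positive orthant. Then either $c$ is not attained or the forms are independent. There are finitely many choices of family and values. The resonant set is thus semialgebraic and of measure zero, hence nowhere dense. ∎

From now on the rates are nonresonant.

**Proposition 2.7.** *A path of weight less than 1 has no profile. A path of weight 1 has finitely many. At each of them the inequalities (3) are strict, and the functions $g_{ij}$ are locally affine with invertible Jacobian.*

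*Proof.* Fix a profile. We list the affine equations that hold there because of (1)–(3). Write $\lambda=\lambda_i(p_j)$. From (1) we take

- the *step* $h_{i,j-1}=h_{ij}+\lambda t_j$, if $\lambda<0$ or $h_{ij}+\lambda t_j\le1$;
- the *step* $h_{i,j-1}=h_{ij}-\lambda t_j$, if $\lambda>0$ and $h_{ij}-\lambda t_j\ge1$;
- the *pin* $h_{i,j-1}=1$, if $\lambda>0$ and $|h_{ij}-1|\le\lambda t_j$.

We also take the pin $h_{ik}=1$ for each equation (2) and each equality in (3). We claim that the listed equations are independent.

Each height has at most one pin. Call a height *anchored* if it is pinned or is zero by convention. It suffices to prove that the steps are independent when the anchored heights are held constant.

Join two consecutive steps of the same color when they share an unanchored height. This divides the steps into chains. In a linear relation among the steps, the coefficients along a chain are equal, because the shared heights must cancel. They vanish if an end of the chain is unanchored.

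If both ends are anchored, the later end has height at most 1, and hence so does the whole chain. All its steps then have the first form, and their sum says that $\sum_j\lambda_i(p_j)t_j\in\{0,\pm1\}$. Chains of the same color use disjoint sets of vertices. By nonresonance, the coefficients of these chains vanish as well. This proves the claim.

Every equation in (1) and (2) contributes at least one item to the list, so $w(\pi)\ge1$ by Lemma 2.4. If $w(\pi)=1$, each contributes exactly one and (3) contributes none. The profile is then the unique solution of one of finitely many invertible affine systems. ∎

### 2.4. Multiplicities

Let $h_j$ list the heights $h_{ij}$, $i\in K_j$, in increasing order of color. For $j\le k$, let $g_j$ list the $g_{ij}$ with $i\in X_j$ and then those with $i\in K_j$, each in increasing order. List $g_{k+1}$ in increasing order. Let $\operatorname{sh}(K_0,X_0)$ be the sign of the shuffle that lists $N(p_0)$ as $K_0$ followed by $X_0$.

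**Definition 2.8.** The *multiplicity* of a path of weight 1 is
$$\mu(\pi)=\operatorname{sh}(K_0,X_0)\,(-1)^{\theta}\sum_{\text{profiles}}\operatorname{sgn}\det\frac{\partial(g_{k+1},g_k,\dots,g_1)}{\partial(h_0,t_1,h_1,\dots,t_k,h_k)},$$
where
$$\theta=k+\kappa_0+\sum_{1\le l<j\le k}n_l(1+\kappa_j).$$
A path with no unknowns has one profile, with determinant 1.

**Example 2.9.** Let $m=1$ and $I=\emptyset$. There are three kinds of paths of weight 1:

- an interior edge, with $\mu=1$;
- a boundary edge between unstable vertices, with $J=\emptyset$ and $\mu=-1$;
- an interior edge followed by a boundary edge from a stable to an unstable vertex, with $J=\emptyset$ and $\mu=-1$.

Those with $J=\emptyset$ are the terms of Bloom's element $\tilde D$, and the signs are those of Kronheimer and Mrowka's $\hat\partial$.

**Example 2.10.** Let $m=2$. Suppose that $a$ has negative rates $-\alpha_1,-\alpha_2$, that $b$ has positive rates $\beta_1,\beta_2$, and that $N(c)=N(r)=\emptyset$. Put $\alpha=\alpha_1/\alpha_2$ and $\beta=\beta_1/\beta_2$.

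The path through $c,a,b,r$ with supports $\emptyset,\{1,2\},\emptyset$ has weight 1. Its equations reduce to
$$\alpha_it_1=\min(1,\beta_it_2),\qquad i=1,2.$$
It has one profile if $\alpha$ lies strictly between $1$ and $\beta$, and none otherwise.

Next let $N(q_1)=U(q_1)=\{1\}$. The path through $c,a,b,q_1$ with supports $\emptyset,\{1,2\},\{1\}$ and $J=\emptyset$ also has weight 1. Its equations reduce to $\alpha_1t_1=1$ and $\alpha_2t_1=\min(1,\beta_2t_2)$. It has one profile if $\alpha>1$, and none otherwise. With the colors exchanged, the condition is $\alpha<1$.

## 3. The Morse complex

### 3.1. Trajectories

Let $M$ be a compact manifold with corners. We assume that its boundary is a union of *faces* $F_1,\dots,F_m$, each a disjoint union of embedded boundary hypersurfaces, and that a point of codimension $c$ lies on exactly $c$ faces. Let $F_K=\bigcap_{i\in K}F_i$, with $F_\emptyset=M$, and let $F_K^\circ$ be the set of points lying on exactly the faces indexed by $K$. Choose a defining function $x_i$ for each $F_i$, and put $y_i=-\log|x_i|$.

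A smooth vector field $V$ is *gradient-like* if it is tangent to all faces, its zeros are hyperbolic, and some smooth function $f$ satisfies $Vf<0$ away from the zeros. Write $Vx_i=a_ix_i$. The zeros of $V$ are the vertices of a corner graph, with
$$N(p)=\{i:p\in F_i\},\qquad\lambda_i(p)=a_i(p).$$
Let $d(p)$ be the unstable dimension of $p$ within its own stratum. The *dimension* of a cell is
$$|p,I|=d(p)+|N(p)\setminus I|.$$

A nonconstant trajectory lies in one stratum $F_K^\circ$ and runs from a zero $p$ to a zero $q$. It can leave a face at $p$ only in an unstable color and approach a face at $q$ only in a stable color. So $\varepsilon=(p,K,q)$ is an edge. Let $\mathcal M(\varepsilon)$ be the space of these trajectories modulo translation. Its expected dimension is
$$\dim\varepsilon=d(p)+|N(p)\setminus K|-d(q)-1 .$$
This equals $d(p)+|U(p)|-d(q)-|U(q)|-w(\varepsilon)$. Summing along a path gives
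$$w(\pi)+\sum_j\dim\varepsilon_j=|p,I|-|q,J|.\tag{4}$$

**Definition 3.1.** A gradient-like field is *regular* if its rates are nonresonant and, for every edge $(p,K,q)$ of dimension at most 0, the manifolds $W^u(p)\cap F_K^\circ$ and $W^s(q)\cap F_K^\circ$ are transverse in $F_K^\circ$.

At each zero choose oriented coordinates $z^u_p$ for the $d(p)$ unstable directions in its stratum. We write $dz^u_p$ for the wedge of their differentials, and $dy_X$ for the wedge of the $dy_i$, $i\in X$, in increasing order. Equalities of orientation forms hold up to a positive factor.

If $\dim\varepsilon=0$, define the sign of $\gamma\in\mathcal M(\varepsilon)$ by the equation
$$dy_{N(p)\setminus K}\wedge dz^u_p=\operatorname{sgn}(\gamma)\,d\sigma\wedge dz^u_q\tag{5}$$
on $W^u(p)\cap F_K^\circ$ along $\gamma$. Here $d\sigma(V)>0$, and forms are transported by the flow.

**Lemma 3.2.** *If $V$ is regular and $\dim\varepsilon=0$, then $\mathcal M(\varepsilon)$ is finite.*

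This is proved with Lemma 4.1. Let $n(\varepsilon)$ be the signed count of $\mathcal M(\varepsilon)$ if $\dim\varepsilon=0$, and zero otherwise. For a path, let $n(\pi)=\prod_jn(\varepsilon_j)$.

### 3.2. The differential

**Definition 3.3.** Let $C$ be the free abelian group on the cells, graded by dimension. Define
$$D(p,I)=\sum_{i\in N(p)\setminus I}(-1)^{|\{l\in N(p)\setminus I\,:\,l<i\}|}\,(p,I\cup\{i\})\;+\;\sum_{\pi}\mu(\pi)\,n(\pi)\,(q,J).$$
The second sum runs over all paths $\pi$ of weight 1 starting at $(p,I)$, and $(q,J)$ denotes the end of $\pi$.

**Theorem 3.4.** *Let $V$ be regular. There is a CW complex $Y$ with cellular chain complex $(C,D)$ and a homotopy equivalence*
$$(M;F_1,\dots,F_m)\simeq(Y;Y_1,\dots,Y_m),$$
*where $Y_i$ is the subcomplex of cells $(p,I)$ with $i\in I$.*

*In particular, $D^2=0$ and $(C,D)$ computes $H_*(M;\mathbb Z)$. Its quotient by the cells with $I\ne\emptyset$ computes $H_*(M,\partial M;\mathbb Z)$.*

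The proof occupies Section 4. For $m=1$, Example 2.9 shows that $(C,D)$ is the complex of [BLL, §3].

### 3.3. Reflection groups

Let a finite group $G$ act effectively on a closed connected manifold $\widehat M$. Suppose that $G$ is generated by *reflections*, by which we mean involutions whose fixed sets are separating hypersurfaces. The closure $M$ of a component of the complement of the mirrors is then a manifold with faces, and each face $F_i$ is fixed by a reflection $r_i$. Moreover $\widehat M=(G\times M)/\!\sim$, where $(g,u)\sim(gr_i,u)$ for $u\in F_i$ [Da, Chapter 10]. Put $G_I=\langle r_i:i\in I\rangle$.

**Corollary 3.5.** *Let $f$ be any invariant Morse function on $\widehat M$.*

*(i) If the $r_i$ commute, then $V=-\nabla f|_M$ is regular for a generic invariant metric. In general, $-\nabla f|_M$ is a $C^\infty$ limit of regular fields $V$ with the same zeros and with $Vf<0$ elsewhere.*

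*(ii) For any such $V$, the manifold $\widehat M$ is $G$-homotopy equivalent to a $G$-CW complex whose cellular chain complex is*
$$\bigoplus_{(p,I)}\mathbb Z[G/G_I]\cdot(p,I),$$
*with the $G$-linear differential given by Definition 3.3.*

*Proof.* The gradient of an invariant function in an invariant metric is tangent to the mirrors. If the $r_i$ commute, their normal lines at a critical point are eigenlines of the Hessian. Rescaling the metric along these lines varies the rates independently. In general, we vary the rates by adding small cut-off multiples of $x_i\partial_{x_i}$ on $M$. In both cases Lemma 2.6 gives nonresonance.

Transversality is a condition inside each open stratum. The usual Sard–Smale argument achieves it one stratum at a time, in order of increasing dimension, using perturbations of the metric or the field that vanish to infinite order at the zeros and on the smaller strata. This proves (i).

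The construction $(G\times M)/\!\sim$ is functorial for maps and homotopies that preserve each face. Applying it to Theorem 3.4 proves (ii). ∎

### 3.4. The rates are needed

**Theorem 3.6.** *There are two compact 3-manifolds with two faces, carrying regular fields, and a bijection between the zeros of the fields that preserves $S$, $U$, $d$ and all the counts $n(\varepsilon)$, such that $H_1(M,\partial M;\mathbb F_2)$ is $\mathbb F_2$ for one manifold and $0$ for the other.*

*Proof.* Each manifold is glued from a lower and an upper piece. We build the pieces one critical level at a time, as in [Mi, §3], using diagonal linear fields near the zeros.

*The lower piece* is built upward. Begin with a solid torus containing an interior sink $e$ and an interior zero $r$ with $d(r)=1$. Its boundary contains the ascending circle of $r$.

Next add unstable zeros $q_i,q_i'\in F_i^\circ$ with $d=0$, for $i=1,2$. Each punches a hole of color $i$ in the level torus, which we place away from the circle.

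Finally add zeros $b,b'\in F_{\{1,2\}}$ with $d=0$, unstable in both colors. Such a zero descends along an arc from a hole of color 1 to a hole of color 2. Passing it cuts the level surface along the arc and shrinks each copy of the arc to a corner. Let the arc of $b$ join the holes of $q_1$ and $q_2$, crossing the circle once. Let the arc of $b'$ join the holes of $q_1'$ and $q_2'$, missing the circle.

The top level is a torus with two bigon holes. The ascending circle of $r$ has become a nonseparating arc $\rho$ between the two corners of the first hole.

*The upper piece* is built downward in the same way. Begin with a genus-two handlebody containing a source and interior zeros $c,c'$ with $d=2$. Add one stable zero with $d=2$ on each of $F_1^\circ$ and $F_2^\circ$, punching two holes away from the descending circles of $c$ and $c'$. Then add zeros $a,a'\in F_{\{1,2\}}$ with $d=1$, stable in both colors, along disjoint arcs between these holes. The arc of $a$ crosses the circle of $c$ once and misses that of $c'$. The arc of $a'$ does the opposite.

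The bottom level $\Sigma$ is again a torus with two bigon holes. Each hole has one corner from $a$ and one from $a'$. The descending circles have become arcs $\omega$ and $\omega'$ between the holes, ending at the corners of $a$ and of $a'$ respectively. Their complement is an annulus, and the two sides of the first hole lie at opposite ends of it.

*Gluing.* Let $\alpha,\alpha',\beta$ be the ratios $\lambda_1/\lambda_2$ at $a,a',b$. Choose nonresonant rates with
$$1<\alpha<\alpha'<\beta\quad\text{(case A)},\qquad\qquad 1<\alpha<\beta<\alpha'\quad\text{(case B)}.$$
Near their corners, the arcs $\omega,\omega',\rho$ satisfy $x_1\asymp x_2^{\alpha}$, $x_1\asymp x_2^{\alpha'}$ and $x_1\asymp x_2^{\beta}$, respectively. Identify neighborhoods of the first holes, preserving colors.

In case A, both ends of $\rho$ enter the annulus at the same end. Join them by an arc that follows $\omega$, passes the second hole, and returns along $\omega'$. In case B, they enter at opposite ends. Join them by an arc across the annulus. In either case the arc does not separate $\Sigma$. By the classification of surfaces, a color-preserving gluing diffeomorphism takes $\rho$ to this arc.

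In both cases $\rho$ misses $\omega\cup\omega'$. So the only trajectories of dimension at most 0 that cross $\Sigma$ are the four in the corner, which join each of $a,a'$ to each of $b,b'$. The others lie within the pieces, which are built from the same curves in both cases. The two fields are therefore regular and have the same counts.

*Homology.* Consider the complex of $(M,\partial M)$ over $\mathbb F_2$. It has generator $e$ in degree 0, generators $r,q_1,q_2,q_1',q_2'$ in degree 1, and generators $b,b',c,c'$ in degree 2. Since $Dq_1=e$, the cycles of degree 1 have dimension 4. By Example 2.10,
$$Db=q_1+q_2+r,\qquad Db'=q_1'+q_2',\qquad Dc=q_1+q_1'+r,\qquad Dc'=q_1+q_1'+\delta r,$$
where $\delta=1$ in case A and $\delta=0$ in case B. These span a space of dimension 3 in case A and of dimension 4 in case B. ∎

## 4. Gluing

We now prove Theorem 3.4. We deform $V$ to a field $V_T$ with one zero for each cell, and identify its intersection numbers for large $T$.

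### 4.1. Doubling

Rename the defining functions $\xi_i$, and set
$$\widetilde M=\{(u,x)\in M\times\mathbb R^m: x_i^2=\xi_i(u)\text{ for all }i\}.$$
This is a closed manifold, on which $\Gamma=(\mathbb Z/2)^m$ acts by sign changes. We identify $M$ with the chamber where all $x_i\ge0$. Both $V$ and $f$ lift smoothly and invariantly to $\widetilde M$. The rates are halved. This doubles the times in every profile and affects neither regularity nor $D$. All further modifications are made invariantly.

Near a zero $p$, use coordinates $v=(z^u,z^s,(x_i)_{i\in N(p)})$, with $z=(z^u,z^s)$ invariant. By symmetry, the linear part of $V$ has the form
$$\dot z^u=A^uz^u,\qquad\dot z^s=A^sz^s,\qquad\dot x_i=\lambda_ix_i .$$
Choose norms that $A^u$ expands and $A^s$ contracts.

Adding to $f$ a small multiple of a cut-off quadratic Lyapunov function, we may assume that $Vf\le-c|v|^2$ near $p$. Then $p$ is a nondegenerate critical point of $f$. By symmetry, the quadratic part of $f$ is $f_0(z)+\sum c_ix_i^2$, with $c_i\lambda_i<0$.

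### 4.2. Straightening

Using a cutoff function $\chi(|v|/\eta)$, replace $V$ by its linear part and $f$ by its quadratic Taylor polynomial near each zero. Call the results $V^\eta$ and $f^\eta$, and put $V^0=V$. Then $V^\eta\to V$ in $C^1$. Moreover $V^\eta$ and $df^\eta$ differ from their linear parts by $O(|v|^2)$, uniformly in $\eta$. So for small $\eta$ the zeros and rates are unchanged, and $V^\eta f^\eta<0$ away from the zeros.

**Lemma 4.1.** *For small $\eta\ge0$, the field $V^\eta$ is regular, its zero-dimensional trajectory spaces are finite, and its counts $n(\varepsilon)$ are independent of $\eta$.*

*Proof.* Let $\varepsilon=(p,K,q)$ have dimension at most 0. Take trajectories $\gamma^\nu$ of $V^{\eta_\nu}$ along $\varepsilon$, with $\eta_\nu\ge0$ tending to 0. Outside any neighborhood of the zeros, $f^{\eta}$ decreases at a uniform rate. So a subsequence converges to a broken trajectory $(\gamma_0,\dots,\gamma_k)$ of $V$. It lies over a path $\pi$ from $(p,K)$ to $(q,N(q))$. Since $V$ is regular, each $\dim\varepsilon_j\ge0$, and (4) gives $w(\pi)\le1$.

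Delete the colors in $K$. Then $U(q)=\emptyset$, so conditions (2) and (3) are vacuous. Let $L_j$ be the time that $\gamma^\nu$ spends in a fixed small chart about $p_j$. For $i\in K_j$, let $y_{ij}$ be the value of $y_i$ where $\gamma^\nu$ crosses a fixed transversal to $\gamma_j$. All these numbers tend to infinity. Put $y_{ij}=0$ for $i\notin K_j$.

In a small chart we have $\frac{d}{dt}(|v^u|-|v^s|)\ge c|v|$, where $v^u$ and $v^s$ are the full unstable and stable components of $v$. Hence $\int|v|\,dt$ is uniformly bounded there. Since $\dot y_i=-\lambda_i+O(|v|)$ in the chart, and the time spent outside the charts is bounded,
$$y_{i,j-1}=y_{ij}+\lambda_i(p_j)L_j+O(1).$$

A linear system that holds up to a bounded error has an exact solution at bounded distance. For large $\nu$ this solution is positive, and all its small positive multiples are profiles on $\pi$. By Proposition 2.7, there can be no unknowns. Thus $k=0$ and $\gamma_0\in\mathcal M(\varepsilon)$.

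It follows that the spaces of negative dimension remain empty for small $\eta$. Taking $\eta_\nu=0$ shows that the zero-dimensional spaces of $V$ are compact, hence finite. By the implicit function theorem, each of their elements persists uniquely for $V^\eta$, transversely and with the same sign. The convergence above shows that there are no others. ∎

We may therefore assume that $V$ is linear and $f$ is quadratic near each zero.

### 4.3. Stabilization

About each zero fix a *box* $\{|z^u|,|z^s|,|x_i|\le\delta\}$. Let $\chi_p$ be a cutoff function that equals 1 on the box and is supported where $V$ is linear. Let $\psi:\mathbb R\to[0,1]$ be smooth, with $\psi=0$ on $(-\infty,-1]$, $\psi=1$ on $[1,\infty)$, $\psi(0)=\frac12$, and $\psi'>0$ on $(-1,1)$. Set
$$V_T=V-\sum_p\chi_p\sum_{i\in U(p)}2\lambda_i(p)\,\psi(y_i-T)\,x_i\partial_{x_i}.$$
This field is smooth, $V_T-V=O(e^{-T})$, and each $\dot y_i$ is bounded independently of $T$. In the box, the flow is the product of the linear flow in $z$ and the flows
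$$\dot y_i=-\lambda_i\quad(i\in S(p)),\qquad\qquad\dot y_i=\lambda_i\bigl(2\psi(y_i-T)-1\bigr)\quad(i\in U(p)).\tag{6}$$
The quantities $|z^u|$, $|z^s|$ and $y_i$ are monotone under this product flow. So a segment of it with both ends in the box stays in the box.

For large $T$, the zeros of $V_T$ in $M$ correspond to the cells. The zero $(p,I)$ has $z=0$, $x_i=0$ for $i\in I$, and $y_i=T$ for $i\in N(p)\setminus I$. It is hyperbolic of index $|p,I|$. Its unstable manifold lies in $F_I^\circ$, and we orient it by $dy_{N(p)\setminus I}\wedge dz^u_p$.

To obtain a Lyapunov function, consider the terms $c_ix_i^2$ of $f$ with $i\in U(p)$. Choose an even function $\varphi_i$ equal to $c_ix^2$ for $|x|\ge3$, whose only critical points are a nondegenerate minimum at $0$ and nondegenerate maxima at $\pm1$. Replace $c_ix_i^2$ by $e^{-2T}\varphi_i(e^Tx_i)$, and cut off the change with $\chi_p$. The result $f_T$ tends to $f$ in $C^1$. By (6), for large $T$ it is a Morse function with $V_Tf_T<0$ away from the zeros.

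Let $R^T_\lambda(L,y)$ be the result of running (6) backward from $y$ for time $L$. If $\lambda>0$, the point moves toward $T$, with speed $\lambda$ until it enters $[T-1,T+1]$. Hence for either sign of $\lambda$,
$$\bigl|R^T_\lambda(L,y)-T\,R_\lambda(L/T,y/T)\bigr|\le2.\tag{7}$$

### 4.4. Breaking

A trajectory of $V_T$ from $(p,I)$ to $(q,J)$ lies in $F_I^\circ$, so $I\subset J$. To study it, we replace $M$ by $F_I$ and assume $I=\emptyset$.

Fix a broken trajectory $\gamma=(\gamma_0,\dots,\gamma_k)$ of $V$ over a path $\pi$. In the box of $p_j$, choose a small transversal to $\gamma_j$ inside $F_{K_j}^\circ$, with coordinates $\zeta_j$ centered on $\gamma_j$. Extend it to a hypersurface $\Sigma_j$ with coordinates $(\zeta_j,(x_i)_{i\in K_j})$. Choose a time $\tau_j$ after which $\gamma_j$, starting from $\Sigma_j$, lies in the interior of the box of $p_{j+1}$.

For $P_j\in\Sigma_j$, let $Q_j$ be its image under the flow of $V_T$ for time $\tau_j$. Put $y_{ij}=y_i(P_j)$ for $i\in K_j$, and $y_{ij}=0$ otherwise.

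A trajectory of $V_T$ close to $\gamma$ is specified by its crossing points $P_j$ and the times $L_j$ from $Q_{j-1}$ to $P_j$. It starts at $(p,\emptyset)$ when
$$z^s(P_0)=0.\tag{8}$$
It passes from $Q_{j-1}$ to $P_j$ in time $L_j$ when
$$\Phi_j:=\begin{pmatrix}\bigl(R^T_{\lambda_i(p_j)}(L_j,y_i(P_j))-y_i(Q_{j-1})\bigr)_{i\in N(p_j)}\\[2pt] e^{-L_jA^u}z^u(P_j)-z^u(Q_{j-1})\\[2pt] z^s(P_j)-e^{L_jA^s}z^s(Q_{j-1})\end{pmatrix}=0,\tag{9}$$
where the colors are ordered as in $g_j$. It ends at $(q,J)$ when
$$y_i(Q_k)-T=0\quad(i\in U(q)\setminus J),\qquad z^u(Q_k)=0,\tag{10}$$
and $y_i(Q_k)>T$ for $i\in U(q)\cap J$.

**Lemma 4.2.** *Suppose that $V_T$ has a nonconstant trajectory from $(p,I)$ to $(q,J)$ for a sequence of values $T\to\infty$. Then $|p,I|-|q,J|\ge1$.*

*If equality holds and $p\ne q$, a subsequence of these trajectories converges to a broken trajectory of $V$ over a path of weight 1 whose edges have dimension 0. Moreover $(L_j/T,\,y_{ij}/T)$ converges to a profile.*

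*Proof.* Since $V_T\to V$ uniformly and $f_T\to f$ in $C^1$, a subsequence converges to a broken trajectory of $V$ from $p$ to $q$. If $p=q$, the trajectories eventually lie in the box, and (6) shows that $J\supsetneq I$.

Otherwise the limit lies over a path $\pi$. The numbers $L_j$, and the numbers $y_{ij}$ with $i\in K_j$, tend to infinity. By (7), (9) and (10),
$$y_{i,j-1}=T\,R_{\lambda_i(p_j)}(L_j/T,\,y_{ij}/T)+O(1).$$
Also $y_{ik}=T+O(1)$ for $i\in U(q)\setminus J$, and $y_{ik}\ge T-O(1)$ for $i\in U(q)\cap J$.

Pass to a subsequence on which each $R_\lambda$ is evaluated in a fixed region of linearity. Then $(L,y,T)$ satisfies a fixed finite system of homogeneous linear equations and weak inequalities, up to a bounded error. By Hoffman's theorem [Ho], the distance to the solution set of such a system is at most a constant times the error. So there is an exact solution $(L',y',T')$ at bounded distance. It is positive for large $T$, and $(L'/T',y'/T')$ is then a profile.

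Proposition 2.7 gives $w(\pi)\ge1$, and the assertions about dimensions follow from (4). In weight 1 there are finitely many profiles, so $(L'/T',y'/T')$ is constant on a subsequence. This gives the convergence. ∎

### 4.5. The local count

**Lemma 4.3.** *Let $\gamma$ lie over a path $\pi$ of weight 1 whose edges have dimension 0, and fix a profile on $\pi$. For large $T$, consider the trajectories of $V_T$ near $\gamma$ with $(L/T,y/T)$ near this profile. Their contribution to the intersection number of the unstable and stable manifolds is $\prod_j\operatorname{sgn}(\gamma_j)$ times the contribution of the profile to $\mu(\pi)$.*

*Proof.* Substitute $L_j=Tt_j$ and $y_{ij}=Th_{ij}$, and divide the $y$-components of (9) and (10) by $T$. We regard (8)–(10) as a system on a small closed ball in the variables $(\zeta,t,h)$, centered at $\zeta=0$ and the given profile. The inequalities $y_i(Q_k)>T$ hold throughout the ball for large $T$, because (3) is strict.

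*The limit.* As $T\to\infty$, the matrices $e^{-L_jA^u}$ and $e^{L_jA^s}$ tend to zero, and so do the coordinates $x_i(P_j)=e^{-Th_{ij}}$ for $i\in K_j$. Hence $z^u(Q_j)$ converges to a function $u_{j+1}(\zeta_j)$, defined by the flow of $V$ in $F^\circ_{K_j}$. By (7), the system converges uniformly to one in which $\Phi_j$ becomes
$$\bigl(g_j,\ -u_j(\zeta_{j-1}),\ z^s(\zeta_j)\bigr)$$
and (10) becomes $(g_{k+1},u_{k+1})$.

This limit splits into the profile equations and the maps $\zeta_j\mapsto(z^s(\zeta_j),u_{j+1}(\zeta_j))$. The former are nondegenerate by Proposition 2.7. The latter are local diffeomorphisms because $\gamma_j$ is transverse and isolated. So the limit has exactly one zero in the ball, and it is nondegenerate. For large $T$ the system has the same degree as its limit.

*Orientations.* Let $Z_j$ be the set of tuples $(P_0,L_1,P_1,\dots,L_j,P_j)$ satisfying (8) and $\Phi_1=\dots=\Phi_j=0$. For finite $T$, the projection to $P_0$ identifies it with an open part of $W^u(p,\emptyset)\cap\Sigma_0$. Orient $Z_0$, and $\Sigma_j$ for $j\ge1$, by
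$$d\sigma\wedge\operatorname{or}(Z_0)=dy_{N(p)}\wedge dz^u,\qquad d\sigma\wedge\operatorname{or}(\Sigma_j)=dy_{X_j}\wedge dy_{K_j}\wedge dz^u\wedge dz^s.$$
Then orient $Z_j$ by the rule
$$\operatorname{or}(Z_j)\wedge d\Phi_j=-\operatorname{or}(Z_{j-1})\wedge dL_j\wedge\operatorname{or}(\Sigma_j).\tag{11}$$

As a function of a point $P$ in the interior of the box, $\Phi_j$ preserves orientation. At its zeros we have $\partial_L\Phi_j=-(\partial_P\Phi_j)V_T$. So (11) makes the projection $Z_j\to Z_{j-1}$ orientation-preserving. The required intersection number is therefore the degree of (10) on $Z_k$.

This degree differs from the degree of the whole system by a sign fixed by the dimensions and the conventions above. We may thus compute it in the limit system, orienting the sets $Z_j$ there by the same rules.

*The sign.* In the limit, $Z_j$ is the product of the locus $g_1=\dots=g_j=0$ in the variables $(h_0,t_1,\dots,t_j,h_j)$ and a ball with coordinates $u_{j+1}$. Write $\operatorname{or}(Z_j)=\Omega_j\wedge du_{j+1}$ and $s_j=\operatorname{sgn}(\gamma_j)$. Equation (5) gives
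$$\Omega_0=\operatorname{sh}(K_0,X_0)(-1)^{\kappa_0}s_0\,dh_0,\qquad \operatorname{or}(\Sigma_j)=(-1)^{\kappa_j(|X_j|+1)}s_j\,dh_j\wedge du_{j+1}\wedge dz^s .$$
We also have $d\Phi_j=(-1)^{d(p_j)}dg_j\wedge du_j\wedge dz^s$.

Substitute these in (11) and move $du_j\wedge du_{j+1}$ to the right on both sides. Since $d(p_{j+1})=d(p_j)+|X_j|-1$, the exponents cancel modulo 2, leaving
$$\Omega_j\wedge dg_j=-s_j\,\Omega_{j-1}\wedge dt_j\wedge dh_j .$$
Moving $dt_j\wedge dh_j$ past $dg_l$ costs $(-1)^{n_l(1+\kappa_j)}$. By induction,
$$\Omega_k\wedge dg_k\wedge\dots\wedge dg_1=\operatorname{sh}(K_0,X_0)(-1)^\theta\Bigl(\prod_js_j\Bigr)\,dh_0\wedge dt_1\wedge dh_1\wedge\dots\wedge dt_k\wedge dh_k .$$
The degree of (10) on $Z_k$ is the sign of $dg_{k+1}$ relative to $\Omega_k$. Comparing with Definition 2.8 proves the lemma. ∎

### 4.6. The cell structure

*Proof of Theorem 3.4.* Take $T$ large. By Lemma 4.2, every nonconstant trajectory of $V_T$ lowers the index. We may therefore reorder the critical values of $f_T$ invariantly so that they increase with the index [Mi, Theorem 4.1].

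Up to $\Gamma$-homotopy, passing a critical level attaches the unstable discs [Wa], [BL]. Each disc is fixed pointwise by the stabilizer of its center. So $\widetilde M$ is $\Gamma$-homotopy equivalent to a $\Gamma$-CW complex with one cell for each zero of $V_T$. Its incidence numbers are the intersection numbers of the unstable and stable manifolds [Mi, Corollary 7.3].

Let $Y$ be the quotient of this complex by $\Gamma$. The fixed sets of the $i$-th sign change project to $F_i$ and to $Y_i$. This gives the required homotopy equivalence. Trajectories cannot cross a mirror, so the incidence numbers of $Y$ are computed inside $M$.

It remains to compare them with $D$. If $p=q$, then (6) gives exactly one trajectory from $(p,I)$ to $(p,I\cup\{i\})$, along which $y_i$ increases. Its sign is obtained by moving $dy_i$ to the front of $dy_{N(p)\setminus I}$. This is the first sum in Definition 3.3.

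If $p\ne q$, then by Lemma 4.2 every trajectory between zeros of adjacent index lies in exactly one of the finitely many neighborhoods considered in Lemma 4.3. Adding their contributions gives the second sum. ∎

## Appendix: Clean intersections

An invariant function and metric are *stably Morse–Smale* [BLL] if all unstable and stable manifolds meet cleanly, and at each intersection point $u$ the sum of their tangent spaces contains the subspace fixed by the stabilizer of $u$. We determine whether this holds for a generic metric when the function is fixed. That equivariant intersections can be persistently singular is familiar from the work of Field [Fi].

### A. Reflection groups

**Proposition A.1.** *For the actions of Section 3.3 and any invariant Morse function, a generic invariant metric is stably Morse–Smale.*

*Proof.* As in Corollary 3.5, we may assume transversality within every open stratum.

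The stabilizer $G_p$ of a critical point is a product of irreducible reflection groups. The Hessian is scalar on the reflection representation of each factor. Let $G_p^s$ and $G_p^u$ be the products of the factors on which the flow contracts and expands. Then $G_p^s$ fixes $W^u(p)$ pointwise, and $G_p^u$ fixes $W^s(p)$ pointwise.

Let $u\in W^u(p)\cap W^s(q)$ have stabilizer $H$. Then $H$ lies in $G_p\cap G_q$ and contains $G_p^s$ and $G_q^u$. Let $P$ be the common fixed set of these last two groups. It contains the intersection of the two manifolds, and $T_uP$ contains the intersection of their tangent spaces.

Inside the fixed set of $G_p^s$, the manifold $W^u(p)$ is transverse to the fixed set of $H$ at $p$. By flow invariance, the same holds at $u$. So $T_uW^u(p)$ contains every nontrivial irreducible $H$-summand of $T_uP$, and likewise so does $T_uW^s(q)$. Together with transversality in the stratum of $u$, this shows that $W^u(p)\cap P$ and $W^s(q)\cap P$ are transverse in $P$. The intersection is therefore clean. ∎

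### B. Other actions

**Proposition B.1.** *Every nontrivial finite group $G$ acts on a closed manifold with an invariant Morse function for which no invariant metric makes all the intersections clean.*

*Proof.* Choose a subgroup $H$ of prime order. If $|H|=2$, let $E$ be the real plane bundle $TS^2$ over $B=S^2$. Otherwise let $E$ be a complex plane bundle over $B=S^4$ with $c_2\ne0$. In either case $E$ has no line subbundle over its field of scalars. Let $H$ act faithfully on $E$ by scalars, and take the manifold $G\times_HS(E\oplus\mathbb R)$.

Near one copy of $B$ fixed by $H$, let $f$ be the height function of $B$ plus a fiberwise real quadratic or Hermitian form on $E$. Choose the form to have signature $(1,1)$ over the maximum $p$ and the minimum $q$. Extend $f$ to an invariant Morse function [Wa].

For any invariant metric, $W^u(p)$ contains $B\setminus\{q\}$ and $W^s(q)$ contains $B\setminus\{p\}$. The normal parts of their tangent spaces are line subbundles $L^u$ and $L^s$ of $E$ over these two sets.

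If the intersection is clean, then $\dim(L^u\cap L^s)$ is constant on the connected set $B\setminus\{p,q\}$. If the lines agree everywhere, they glue to a line subbundle of $E$. If they agree nowhere, then $L^u$ is homotopic over the equator to the orthogonal complement of $L^s$, and we again obtain a line subbundle. Both are impossible. ∎
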